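\documentclass{amsart}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\GZ}{\operatorname{GL}_2(\mathbb Z)}
\newcommand{\GR}{\operatorname{GL}_2(\mathbb R)}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{B\bigl(\tfrac13,\tfrac13\bigr)}

\begin{document}

\title{A short proof of Bean's isoperimetric inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 11D75, 51M25; Secondary 26D15, 33B15}

\begin{abstract}
We give a short proof of Bean's sharp bound for the area of the region
$|F(x,y)|\le 1$, including the case of equality, for complex binary forms of
every degree $n\ge3$. Jensen's formula shows that the normalized area
integrand of $F$ lies below an explicit average of the integrands of real
cubics, each of which is equivalent to $XY(X-Y)$. The theorem follows on
integrating.
\end{abstract}

\maketitle

\section{Introduction}

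Let $F(X,Y)$ be a binary form of degree $n$, and write $A_F$ for the area of
the set $\{(x,y)\in\R^2:|F(x,y)|\le1\}$. Suppose that $F$ has integer
coefficients, is irreducible, and has degree $n\ge3$. By Thue's theorem
\cite{Thue}, the inequality $|F(x,y)|\le h$ has finitely many integer
solutions, and Mahler \cite{Mahler} proved that their number is asymptotic to
$A_Fh^{2/n}$ as $h\to\infty$. The best absolute bound for $A_F$ was found by
Bean, who announced it in \cite{BeanBull} and proved it in \cite{BeanComp}.

\begin{theorem}[Bean]\label{t1}
Every binary form $F$ of degree at least three with integer coefficients and
non-zero discriminant satisfies
\[
A_F\le 3\BB ,
\]
where $B$ is the Beta function. Equality holds for $XY(X-Y)$ and for all forms
equivalent to it under $\GZ$.
\end{theorem}

Bean deduced this from an inequality for forms with complex coefficients,
stated below as Theorem~\ref{t2}. His proof of that inequality, as outlined in
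\cite{BeanBull}, makes two reductions. The inequality between arithmetic and
geometric means lowers the degree to three. A maximum principle, applied to
the normalized area as a function of the complex roots, moves the roots to the
real line. The inequality was later extended to decomposable forms by Bean and
Thunder \cite{BT}, and the extremal problem in a fixed degree was studied in
\cite{BeanTAMS,BL}.

The purpose of this paper is to replace both reductions by one pointwise
inequality. The normalized area is a singular integral which need not have a
limit when two roots meet on the real line (see \S3), so a maximum principle
calls for a study of its regularity and boundary behavior. The proof below
needs no such study, and no induction on the degree. It does not assume that
$A_F$ is finite, and it yields the case of equality from the same formula as
the bound. Beyond calculus, it uses only Tonelli's theorem and Jensen's formula
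for polynomials of degrees two and four.

\section{The main ideas}

For complex linear forms $L=\alpha X-\beta Y$ and $L'=\alpha'X-\beta'Y$, put
$[L,L']=\alpha\beta'-\alpha'\beta$. The discriminant of $F=L_1\cdots L_n$ is
\[
D_F=\prod_{j<k}[L_j,L_k]^2 .
\]
It is non-zero exactly when no two of the factors are proportional. Two forms
are \emph{equivalent} under $\GR$, or under $\GZ$, if a linear substitution
from that group carries one to the other. A bar over a form denotes complex
conjugation of its coefficients. When $D_F\neq0$, we set
\[
Q(F)=|D_F|^{1/n(n-1)}A_F .
\]

\begin{theorem}[Bean]\label{t2}
Every binary form $F$ of degree $n\ge3$ with complex coefficients and
$D_F\ne0$ satisfies
\[
Q(F)\le 3\BB .
\]
Equality holds if and only if $n=3$ and $F$ is a complex multiple of a form
equivalent to $XY(X-Y)$ under $\GR$.
\end{theorem}

Theorem~\ref{t1} follows at once. Indeed, a non-zero integer discriminant has
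$|D_F|\ge1$, the form $XY(X-Y)$ has discriminant $1$, and $\GZ$ preserves area.

We prove Theorem~\ref{t2} by writing $Q(F)$ as an integral, comparing the
integrand with those of certain real cubics, and integrating.

\subsection*{The integral}
A substitution $T\in\GR$ multiplies each $[L_j,L_k]$ by $\det T$ and divides
the area by $|\det T|$, so it leaves $Q$ unchanged. The same is true of
multiplication of $F$ by a complex number $\lambda\ne0$, which multiplies $D_F$
by $\lambda^{2(n-1)}$ and $A_F$ by $|\lambda|^{-2/n}$.

The change of variables $(X,Y)=(xy,y)$ has Jacobian $|y|$ and turns
$|F(X,Y)|\le1$ into $|y|\le|F(x,1)|^{-1/n}$. Integrating in $y$ gives
\begin{equation}\label{area}
Q(F)=\int_\R w_F(x)\,dx,\qquad\text{where}\quad
w_F(x)=|D_F|^{1/n(n-1)}\,|F(x,1)|^{-2/n}.
\end{equation}
In terms of the factors,
\begin{equation}\label{logw}
\log w_F(x)=\binom n2^{-1}\sum_{j<k}\log\bigl|[L_j,L_k]\bigr|
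-\frac2n\sum_j\log|L_j(x,1)| .
\end{equation}
Call a form \emph{split} if it is a product of real linear forms and has
non-zero discriminant.

\begin{lemma}\label{cubic}
Every split cubic $G$ is equivalent to $XY(X-Y)$ under $\GR$, and
$Q(G)=3\BB$.
\end{lemma}

\begin{proof}
Write $G=\ell_1\ell_2(a\ell_1-b\ell_2)$, where $\ell_1,\ell_2$ are independent
real linear forms and $a,b$ are non-zero real numbers. If $s$ is the real cube
root of $1/(ab)$, then $G=UV(U-V)$ with $U=sa\ell_1$ and $V=sb\ell_2$. Hence
\[
Q(G)=Q\bigl(XY(X-Y)\bigr)=\int_\R|x(x-1)|^{-2/3}\,dx .
\]
The map $x\mapsto1/(1-x)$ preserves the measure $|x(x-1)|^{-2/3}dx$ and
permutes the intervals $(-\infty,0)$, $(0,1)$, $(1,\infty)$ cyclically. The
integral over $(0,1)$ is $\BB$.
\end{proof}

\subsection*{The comparison}
We use Jensen's formula \cite{Jensen} in the following form, familiar from the
Mahler measure. If $p(\zeta)=a\prod_r(\zeta-\rho_r)$ is a complex polynomial
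with $a\ne0$, then $\log|p(e^{it})|$ is integrable on $[0,2\pi]$ and
\begin{equation}\label{jensen}
\frac1{2\pi}\int_0^{2\pi}\log|p(e^{it})|\,dt
=\log|a|+\sum_r\log\max(1,|\rho_r|).
\end{equation}
Thus the mean is at least $\log|a|$, and it equals $\log|a|$ when all the zeros
lie on the unit circle.

Let $F=L_1\cdots L_n$ be as in Theorem~\ref{t2}. The idea is to rotate the
factors, take their real parts, and keep three of them. For $t\in[0,2\pi]$ and
a three-element set $S\subseteq\{1,\dots,n\}$, define the real forms
\[
L_j^t=e^{it}L_j+e^{-it}\overline{L_j},\qquad\qquad
G=G_{S,t}=\prod_{j\in S}L_j^t .
\]
Let $\E$ denote the mean over $S$ and $t$, chosen uniformly and independently.

\begin{lemma}\label{key}
Apart from finitely many values of $t$, all the cubics $G_{S,t}$ are split. If
$x$ is real and $F(x,1)\ne0$, then $\log w_G(x)$ is integrable in $t$ and
\[
\E\log w_G(x)\ \ge\ \log w_F(x).
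\]
\end{lemma}

\begin{proof}
Let $j<k$, and put $\Delta=[L_j,L_k]\ne0$ and
$c=[L_j,\overline{L_k}]+[\overline{L_j},L_k]$. By bilinearity,
\[
\bigl|[L_j^t,L_k^t]\bigr|=\bigl|\Delta e^{4it}+c\,e^{2it}+\overline\Delta\bigr| .
\]
This vanishes for only finitely many $t$, which proves the first assertion.
Moreover, \eqref{jensen} gives
\begin{equation}\label{pairs}
\E\log\bigl|[L_j^t,L_k^t]\bigr|\ \ge\ \log\bigl|[L_j,L_k]\bigr| .
\end{equation}
Next put $z=L_j(x,1)\ne0$. Since $x$ is real,
$|L_j^t(x,1)|=|ze^{2it}+\bar z|$. Both zeros of $z\zeta^2+\bar z$ lie on the
unit circle, so \eqref{jensen} gives
\begin{equation}\label{singles}
\E\log|L_j^t(x,1)|=\log|L_j(x,1)| .
\end{equation}
Now apply \eqref{logw} to the cubic $G$. A given pair of indices lies in $S$
with probability $3/\binom n2$, and a given index with probability $3/n$.
Therefore
\[
\E\log w_G(x)=\binom n2^{-1}\sum_{j<k}\E\log\bigl|[L_j^t,L_k^t]\bigr|
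-\frac2n\sum_j\E\log|L_j^t(x,1)| ,
\]
every term being integrable. By \eqref{pairs}, \eqref{singles} and
\eqref{logw}, this is at least $\log w_F(x)$.
\end{proof}

\subsection*{The integration}
Lemma~\ref{key} and the inequality between arithmetic and geometric means give
$w_F\le\E\,w_G$, and the bound follows by integration. We carry this out with
the remainder kept, in order to settle the case of equality at the same time.

\begin{proof}[Proof of Theorem~\ref{t2}]
The function $\psi(u)=u-1-\log u$ is non-negative for $u>0$ and vanishes only
at $u=1$. Fix a real $x$ with $F(x,1)\ne0$, and take the mean of the identity
\[
w_G=w_F+w_F\log(w_G/w_F)+w_F\,\psi(w_G/w_F),
\]
which holds at $x$ for all but finitely many $t$. The middle term on the right
has non-negative mean by Lemma~\ref{key}, so
\[
\E\,w_G\ \ge\ w_F+\E\bigl[w_F\,\psi(w_G/w_F)\bigr].
\]
All the functions in this inequality are non-negative, so Tonelli's theorem
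lets us integrate over $x$ under $\E$. By \eqref{area} and Lemma~\ref{cubic},
\begin{equation}\label{final}
3\BB=\E\,Q(G)\ \ge\ Q(F)+\E\int_\R w_F\,\psi(w_G/w_F)\,dx\ \ge\ Q(F).
\end{equation}

Suppose that $Q(F)=3\BB$. Then the integral in \eqref{final} vanishes for
almost every $(S,t)$, and in particular for some split cubic $G$. For this
cubic, $w_G(x)=w_F(x)$ for almost every $x$. Raising to the power $-3n$ gives
$|F(x,1)|^6=\kappa\,G(x,1)^{2n}$ for those $x$, with a constant $\kappa>0$.
Consequently
\[
(F\overline F)^3=\kappa\,G^{2n}
\]
as forms of degree $6n$. Each of the $n$ pairwise non-proportional linear
factors of $F$ therefore divides the cubic $G$. Hence $n=3$ and $F$ is a
complex multiple of $G$, which is equivalent to $XY(X-Y)$ by
Lemma~\ref{cubic}. Conversely, all such forms give equality, by
Lemma~\ref{cubic} and the invariance of $Q$.
\end{proof}

\section{Related questions}

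The discontinuity mentioned in \S1 already occurs for the cubics
$XY(X-\gamma Y)$ with $\gamma\ne0$. Their value of $Q$ is unchanged when
$\gamma$ is multiplied by a positive number. By Theorem~\ref{t2} it is smaller
for non-real $\gamma$ than for real $\gamma$, so it has no limit as
$\gamma\to0$. Jensen's formula is a mean value property, and in that sense
Lemma~\ref{key} is related to Bean's maximum principle. The saving comes from
applying it to explicit polynomials, before any integration in $x$ has taken
place.

Let $M_n$ be the supremum of $Q$ over complex forms of degree $n$ with non-zero
discriminant. If $3\le m\le n$ and $S$ runs over the $m$-element subsets of
$\{1,\dots,n\}$, then the two probabilities in the proof of Lemma~\ref{key}
become $\binom m2/\binom n2$ and $m/n$, and the formula for $\E\log w_G$ is
unchanged. Thus $Q(F)$ is at most an average of values of $Q$ at split forms of
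degree $m$. Taking $m=n$ shows that $M_n$ is the supremum over split forms, and
taking $m=n-1$ shows that $M_n\le M_{n-1}$ for $n\ge4$. Both facts are due to
Bean \cite{BeanBull}. He conjectured there that $M_n$ is attained by
\[
\prod_{k=1}^n\Bigl(X\sin\frac{k\pi}n-Y\cos\frac{k\pi}n\Bigr).
\]
The present argument does not decide this for $n\ge4$, since the split forms of
such a degree are no longer all equivalent.

\section*{Acknowledgment}

The two theorems, the invariant $Q$, the evaluation in Lemma~\ref{cubic}, and
the idea of reaching cubics through arithmetic and geometric means are Bean's
\cite{BeanBull,BeanComp}. Formula \eqref{area} is standard. Fang and Mosunov
\cite{FM} used logarithmic means of the linear factors, taken over the variable
of integration, to bound $A_F$ from below. The contribution of this paper is
the comparison with the family $G_{S,t}$ in Lemma~\ref{key}, which we have not
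seen elsewhere, together with the resulting treatment of equality.

\end{document}
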